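\documentclass[a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsthm,amsmath,amssymb,hyperref}
\usepackage[shortlabels]{enumitem}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{crl}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{prob}[thm]{Problem}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\lam}{\lambda}
\newcommand{\cP}{\mathcal P}
\newcommand{\cB}{\mathcal B}
\newcommand{\sm}{\setminus}
\newcommand{\bs}{\bar\sigma}

\title{Edge domination in incidence graphs of arbitrary designs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The edge domination number $\gamma_e(D)$ of a design $D$ is the least number of edges of its incidence graph which together touch all edges. Spiro, Adriaensen and Mattheus expressed $\gamma_e(D)$ in terms of incidence-free sets when $D$ is symmetric and has large block size, and Heering, Metsch, Taranchuk and Weiner extended this to all symmetric designs. We remove the assumption of symmetry. For every $2$-$(v,k,\lam)$ design we prove that $\gamma_e(D)=v-\alpha$, where $\alpha$ is the largest size of a point set $X$ that meets at most $v-|X|$ blocks. The proof combines second moment estimates with an exchange argument.
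\end{abstract}

\noindent{\bf Keywords:} edge domination, design, matching, incidence-free sets.\\
{\bf MSC2020 Classification:} 05B05, 05C70.

\section{Introduction}

Domination problems ask how few vertices or edges suffice to reach every part of a graph. An \emph{edge dominating set} of a graph $G$ is a set $\Gamma$ of edges such that each edge of $G$ has an endpoint on some edge of $\Gamma$. The minimum size of such a set is the \emph{edge domination number} $\gamma_e(G)$. It equals the minimum size of a maximal matching, and it is NP-hard to compute even for bipartite graphs \cite{YG}.

The graphs in this paper come from designs. For $v>k\ge2$ and $\lam\ge1$, a \emph{$(v,k,\lam)$-design} $D=(\cP,\cB)$ consists of a set $\cP$ of $v$ \emph{points} and a family $\cB$ of $k$-subsets of $\cP$, called \emph{blocks}, such that any two points lie in exactly $\lam$ blocks. Repeated blocks are allowed. Every point then lies in the same number $r$ of blocks, and with $b=|\cB|$ we have
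\begin{equation}\label{EqDesign}
vr=bk,\qquad \lam(v-1)=r(k-1),\qquad r\ge k,
\end{equation}
the last being Fisher's inequality; see \cite{CD}. The design is \emph{symmetric} if $b=v$. Its \emph{incidence graph} $I(D)$ is the bipartite graph on $\cP\cup\cB$ in which each block is joined to its points, and we write $\gamma_e(D)=\gamma_e(I(D))$.

A pair $(X,Y)$ with $X\subseteq\cP$ and $Y\subseteq\cB$ is \emph{incidence-free} if no block of $Y$ contains a point of $X$. Such pairs have been studied in their own right, for instance in \cite{DSV,Hae,Sti}. Following work of Laskar and Wallis \cite{LW} on projective planes, Spiro, Adriaensen and Mattheus \cite{SAM} connected them to edge domination. Their main theorem says that a symmetric design with $k\ge100$ satisfies $\gamma_e(D)=v-\alpha$, where $\alpha$ is the largest value of $|X|$ over incidence-free pairs with $|X|=|Y|$. A later version of their paper requires only $k\ge36$, and Heering, Metsch, Taranchuk and Weiner \cite{HMTW} recently proved the formula for all symmetric designs.

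For non-symmetric designs, \cite{SAM} contains a general lower bound with a description of equality, a proof that $\gamma_e(D)=v$ exactly when $r\ge v$, and the value of $\gamma_e$ for point-subspace designs of projective spaces. We show that the formula itself needs no symmetry.

\begin{df}
For $X\subseteq\cP$, let $N(X)$ be the family of blocks meeting $X$. We call $X$ \emph{admissible} if $|X|+|N(X)|\le v$, and we let $\alpha(D)$ be the largest size of an admissible set.
\end{df}

Equivalently, $\alpha(D)$ is the largest value of $|X|$ over incidence-free pairs with $v-|X|=b-|Y|$. For symmetric designs it is the number $\alpha$ above.

\begin{thm}\label{ThmMain}
Every $(v,k,\lam)$-design $D$ satisfies
\[\gamma_e(D)=v-\alpha(D).\]
\end{thm}

Neither of the two axioms of a design can be dropped. The theorem fails if pairs of points may lie in different numbers of blocks \cite[Section 5.2]{SAM}, and it fails if blocks may have different sizes (Section~\ref{SecConclusion}).

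As in \cite{SAM,HMTW}, the work lies in finding a matching. Both of those papers use that the dual of a symmetric design is again a design, and this is false for all other designs. We instead choose the admissible set $X$ so that it meets as few blocks as possible, breaking ties with a convex potential. A violation of Hall's condition forces a small set of points to see $X$ along unusually few blocks. We show that one point of $X$ can then be exchanged for a better one.

\subsection{Organisation}
Section~\ref{SecPrel} reduces Theorem~\ref{ThmMain} to a matching problem. Section~\ref{SecAdm} collects properties of admissible sets, and Section~\ref{SecHall} describes violations of Hall's condition. The proof is completed in Section~\ref{SecProof}. We compute $\gamma_e$ for some classes of designs in Section~\ref{SecAppl}, and close with open problems in Section~\ref{SecConclusion}.

\section{Preliminaries}\label{SecPrel}

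Call $X\subseteq\cP$ \emph{matchable} if $I(D)$ has a matching that covers $N(X)$ and avoids $X$. Matchable sets are admissible, and so are subsets of admissible sets. The next observation is essentially contained in \cite[Lemmas 2.1 and 2.3]{SAM}.

\begin{lm}\label{LmReduction}
We have $\gamma_e(D)\ge v-\alpha(D)$. If $X$ is matchable, then $\gamma_e(D)\le v-|X|$.
\end{lm}
\begin{proof}
Let $\Gamma$ be an edge dominating set with $|\Gamma|\le v$, and take a set $X$ of $v-|\Gamma|$ points lying on no edge of $\Gamma$. Each block of $N(X)$ lies on an edge of $\Gamma$, so $X$ is admissible. This gives the first claim. For the second, take the matching and add one edge at each point of $\cP\sm X$ that it does not cover. The resulting $v-|X|$ edges cover $\cP\sm X$ and $N(X)$, so they are dominating.
\end{proof}

We write $y_+=\max\{y,0\}$ and $\mu=r-\lam>0$. Whenever a point set $X$ is under discussion, we put
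\[
x=|X|,\qquad K=\lam x,\qquad m=|N(X)|,\qquad n_B=|B\cap X|,\qquad \nu=1+\frac{K-\lam}{r}.
\]
Double counting gives
\begin{equation}\label{EqStandard}
\sum_B n_B=rx,\qquad \sum_B n_B(n_B-1)=K(x-1),
\end{equation}
and hence
\begin{equation}\label{EqM}
m=rx-\frac12K(x-1)+\frac12\sum_{B\in N(X)}(n_B-1)(n_B-2).
\end{equation}
For a point $P\notin X$, let $d_P$ be the number of blocks of $N(X)$ through $P$. As $\sum_{B\ni P}n_B=K$, we have
\begin{equation}\label{EqEps}
\eps_P=\eps_P(X):=\sum_{B\ni P}(n_B-1)_+=K-d_P.
\end{equation}

\section{Admissible sets}\label{SecAdm}

The first two parts of the next lemma are the standard counting bounds on $|N(X)|$ (see \cite{Hae} and \cite[Lemmas 3.2 and 3.3]{SAM}), written in the form that we need.

\begin{lm}\label{LmParameters}
Let $X$ be admissible with $K\ge k$. Then
\begin{enumerate}[(1)]
\item $K\le\nu(k-\nu)$, $\nu^2<k$ and $k\ge4$;
\item $2r(K-k+1)+\lam\sum_{B\in N(X)}(n_B-1)(n_B-2)\le(K-\lam)(K-2)$;
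\item $k/(k-2)\le\nu\le k/2$.
\end{enumerate}
\end{lm}
\begin{proof}
By \eqref{EqDesign} and admissibility,
\[\lam m\le\lam(v-x)=r(k-1)-(K-\lam)=r(k-\nu).\]
Substituting \eqref{EqM} gives (2). Since $\sum_Bn_B^2=rx\nu$, the Cauchy--Schwarz inequality gives $m\ge rx/\nu$, so $K\le\nu(k-\nu)$. In particular $k\le K\le k^2/4$, so $k\ge4$. Also $K\ge\lam+k(\nu-1)$ because $r\ge k$, which yields $\nu^2\le k-\lam$. This proves (1) and the upper bound in (3). Finally, (2) gives $\nu-1\ge2(K-k+1)/(K-2)\ge2/(k-2)$.
\end{proof}

Next we show that no block lies almost entirely inside an admissible set.

\begin{lm}\label{LmRich}
Let $X$ be admissible with $K\ge k$. Every block $B$ with $n_B\ge\nu$ satisfies $n_B(k-n_B)\ge K$.
\end{lm}
\begin{proof}
Put $n=n_B$ and $\ell=k-n$. If $\ell\ge\nu$, then $n\ell\ge\nu(k-\nu)\ge K$. So assume that $\ell<\nu$. Then $\ell^2<k$, whence $n>\ell^2-\ell\ge2(\ell-1)$. Suppose that $K>n\ell$. Admissibility gives
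\begin{equation}\label{EqRich}
\lam(m-1)\le r(k-1)-K<n(r-1)+(\ell-1)(r-n).
\end{equation}

Let $\lam\ge2$. The numbers $|B'\cap B\cap X|$, taken over the blocks $B'$ other than $B$, have sum $n(r-1)$. Their squares have sum $n\big((r-n)+\lam(n-1)\big)\le\frac{\lam}2n(r+n-2)$. By Cauchy--Schwarz,
\[
\lam(m-1)\ge\frac{2n(r-1)^2}{r+n-2}=n(r-1)\left(1+\frac{r-n}{r+n-2}\right)\ge n(r-1)+\frac n2(r-n).
\]
This contradicts \eqref{EqRich}.

Let $\lam=1$. Exactly $n(r-1)$ blocks other than $B$ meet $B\cap X$. By \eqref{EqRich}, fewer than $(\ell-1)(r-n)$ blocks meet $X$ and miss $B\cap X$. In particular $\ell\ge2$. As $|X\sm B|>n(\ell-1)$, we can pick $(\ell-1)^2$ points of $X\sm B$. Each lies on exactly $r-n\ge\ell$ blocks missing $B\cap X$, and any two lie on at most one. By Cauchy--Schwarz, the number of these blocks is at least
\[\frac{(\ell-1)^2(r-n)^2}{(r-n)+\ell(\ell-2)}\ge(\ell-1)(r-n),\]
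a contradiction.
\end{proof}

We now single out the sets that will be matched. Define
\[
\varphi(y)=\sum_{i\ge1}(y-i\lam-1)_+,\qquad \Phi(X)=\sum_{Q\notin X}\varphi(\eps_Q(X)).
\]
The function $\varphi$ is convex, and it satisfies $\varphi(0)=0$ and $\varphi(y+\lam)-\varphi(y)=(y-1)_+$.

\begin{df}
A point set $X$ is \emph{extremal} if it minimises $|N(X)|$ among all sets of its size and, subject to this, minimises $\Phi(X)$.
\end{df}

\begin{lm}\label{LmExchange}
Let $X$ be extremal and let $P\notin X$. Then $\sum_{B\ni R}(n_B-2)_+\le\eps_P$ for every $R\in X$, and
\[\sum_Bn_B(n_B-2)_+\le(x-1)\eps_P.\]
\end{lm}
\begin{proof}
Put $X_R=X\sm\{R\}$. By \eqref{EqEps}, every $Q\notin X_R$ satisfies
\begin{equation}\label{EqAdd}
|N(X_R\cup\{Q\})|=|N(X_R)|+r-\lam(x-1)+\eps_Q(X_R).
\end{equation}
Comparing $Q=R$ with $Q=P$, we find $\sum_{B\ni R}(n_B-2)_+=\eps_R(X_R)\le\eps_P(X_R)\le\eps_P$. Now sum over $R\in X$. A block through $P$ with $n_B\ge2$ contributes $x(n_B-1)-n_B\le(x-1)(n_B-1)$ to $\sum_R\eps_P(X_R)$, and the other blocks contribute nothing.
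\end{proof}

\section{Violations of Hall's condition}\label{SecHall}

Suppose that $X$ is not matchable. By Hall's theorem \cite{Hall}, there is a family $T\subseteq N(X)$ such that the set $Z$ of points outside $X$ on blocks of $T$ is smaller than $T$. Put $t=|T|$ and $z=|Z|$. Counting the blocks through pairs in $X\times Z$ gives
\begin{equation}\label{EqTZ}
\sum_{B\in T}n_B(k-n_B)\le Kz<Kt.
\end{equation}

\begin{lm}\label{LmSmall}
Every set $X$ with $\lam|X|\le k-1$ is matchable.
\end{lm}
\begin{proof}
Each $B\in N(X)$ has $1\le n_B\le k-1$, so $n_B(k-n_B)\ge k-1\ge K$. Thus \eqref{EqTZ} is impossible.
\end{proof}

For the rest of this section we fix the following assumptions and notation.
\begin{itemize}
\item $X$ is admissible but not matchable, so $K\ge k$. The sets $T$ and $Z$ are as above.
\item $S=\cP\sm(X\cup Z)$ and $U=N(X)\sm T$, with sizes $s$ and $u$.
\item $\sigma_B=|B\cap S|$. Note that $\sigma_B=0$ for $B\in T$.
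\end{itemize}
Since $m\le v-x$ and $t>z$, we have $u<s$. The next lemma is our main estimate.

\begin{lm}\label{LmSpectral}
We have $\sum_{B\in U}\sigma_B^2\le\mu s$.
\end{lm}
\begin{proof}
By \eqref{EqTZ} and Lemma~\ref{LmRich}, some $B\in T$ has $n_B<\nu$. Hence $z>k-\nu$, and $x\le\nu(k-\nu)<\nu z$. Note also that $x\ge2$, because $\nu>1$. Put
\[
\beta=\frac sv,\qquad \eta=\frac{z+1}{x+z},\qquad \eta_0=\frac1{1+\nu},\qquad \rho=\frac{\sqrt\mu}k,\qquad \xi=\frac{x-1}v.
\]
Then $\eta_0<\eta\le1$ and $(1-\beta)(1-\eta)=\xi$. Applying \eqref{EqStandard} to $S$ gives $\sum_{B\in\cB}(\sigma_B-k\beta)^2=\mu s(1-\beta)$. There are at least $z+1=\eta v(1-\beta)$ blocks in $T$, and each contributes $k^2\beta^2$. Therefore
\begin{equation}\label{EqVariance}
\sum_{B\in U}(\sigma_B-k\beta)^2\le sk^2(1-\beta)(\rho^2-\beta\eta).
\end{equation}
In particular $\beta\eta\le\rho^2$.

The function $F(y)=(1-y)(1-\rho^2/y)$ increases on $(0,\rho]$, and its maximum over $y>0$ is $(1-\rho)^2$. We claim that $\xi<F(\eta_0)$. By Lemma~\ref{LmParameters}(1) we have $\mu(\nu-1)=K-\lam\nu\le\nu(k-\nu-1)$, so
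\[
\nu k+\mu(1+\nu)\le\frac{\nu\big(2k\nu-(\nu+1)^2\big)}{\nu-1}\le\frac{2\nu^2(k-2)}{\nu-1}\le k^2.
\]
The last step is equivalent to $(k-2\nu)\big((k-2)\nu-k\big)\ge0$, which holds by Lemma~\ref{LmParameters}(3). Using this and $\nu^2<k$, we obtain
\[
\xi<\frac{x-1}{v-1}=\frac{\nu-1}{k-1}\le\frac\nu{1+\nu}\cdot\frac\nu k\le\frac\nu{1+\nu}\big(1-\rho^2(1+\nu)\big)=F(\eta_0),
\]
as claimed.

If $\eta<\rho$, then $\beta\le\rho^2/\eta$ gives $\xi\ge F(\eta)\ge F(\eta_0)$, a contradiction. So $\eta\ge\rho$, and hence $\beta\le\rho$. The claim also gives $\xi<(1-\rho)^2$, so
\[
(1-\beta)(\rho^2-\beta\eta)=(1-\beta)(\rho^2-\beta)+\beta\xi\le(\rho-\beta)^2.
\]
By \eqref{EqVariance} and the triangle inequality,
\[
\Big(\sum_{B\in U}\sigma_B^2\Big)^{1/2}\le k(\rho-\beta)\sqrt s+k\beta\sqrt u\le k\rho\sqrt s=\sqrt{\mu s}.\qedhere
\]
\end{proof}

Every block that meets both $X$ and $S$ belongs to $U$. Thus
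\begin{equation}\label{EqCross}
\sum_{B\in U}n_B\sigma_B=Ks.
\end{equation}
In particular $u\ge1$. Define $d$, $\bs$ and $A>0$ by
\[
\sum_{B\in U}\sigma_B=sd=u\bs,\qquad \sum_{B\in U}\sigma_B^2=sA^2.
\]
So $d$ is the average of $d_Q$ over $Q\in S$.

\begin{lm}\label{LmMoments}
The following statements hold.
\begin{enumerate}[(1)]
\item $\lam\le d<A\le\sqrt\mu$ and $d<\bs$.
\item $\lam s>A^2-A+1$, \ $\lam(s-1)\ge d(\bs-1)$, \ and \ $\lam u\ge d^2-d+\lam$.
\item $A+K/A<k$.
\item If $\sum_{B\in T}n_B\le2t$, then some $P\in Z$ has $\eps_P\le K-k+1$.
\end{enumerate}
\end{lm}
\begin{proof}
Each $Q\in S$ has $d_Q\ge\lam$, and $d<\bs$ because $u<s$. Cauchy--Schwarz gives $d\bs\le A^2$. Together with Lemma~\ref{LmSpectral}, this proves (1).

Counting the blocks through pairs in $S$ gives $A^2-d\le\lam(s-1)$, which implies the first two inequalities in (2). The second of these reads $d^2\le\lam u+(d-\lam)u/s$, which implies the third.

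For (3), multiply $n_B+\sigma_B\le k$ by $\sigma_B$ and sum over $U$. This gives $K+A^2\le kd<kA$.

For (4), we have $\sum_{P\in Z}d_P\ge\sum_{B\in T}(k-n_B)\ge(k-2)t>(k-2)z$. So some $P\in Z$ has $d_P\ge k-1$.
\end{proof}

\section{Matchings for extremal sets}\label{SecProof}

An extremal set of size $\alpha(D)$ is admissible. By Lemma~\ref{LmReduction}, Theorem~\ref{ThmMain} therefore follows from the next result.

\begin{prop}\label{PropMain}
Every extremal admissible set is matchable.
\end{prop}

Throughout this section, $X$ is a counterexample and we use the notation of Section~\ref{SecHall}. We know that $K\ge k$. The cases $K>k$ and $K=k$ need different arguments.

\subsection{\texorpdfstring{The case $K>k$}{The case K>k}}

Put $j=K-k+1\ge2$. Lemma~\ref{LmParameters}(2) gives $4r<K^2$, and Lemma~\ref{LmMoments}(1) gives $A>1$ and $r\ge A^2+1$. Thus $K/A=2+y$ for some $y>0$. Lemma~\ref{LmMoments}(3) gives $r>A+2+y$. Put
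\[L=A^2-A+1,\qquad H=\frac{Ly}A=(A-1)y+\frac yA.\]

By \eqref{EqCross} and Cauchy--Schwarz, the sum $W=\sum_{B\in U}n_B^2$ is at least $s(2+y)^2$. Let $\theta=\sqrt{W/u}$, so that $\theta\ge2+y$ and $\sum_{B\in U}n_B\le W/\theta$. Since $\lam s>L$, it follows that
\begin{align}
\sum_{B\in U}n_B(n_B-2)&\ge W\Big(1-\frac2\theta\Big)\ge s(2+y)y\ge xH,\label{EqU1}\\
\lam\sum_{B\in U}(n_B-1)(n_B-2)&\ge\lam W\Big(1-\frac1\theta\Big)\Big(1-\frac2\theta\Big)\ge L(1+y)y.\label{EqU2}
\end{align}

We first show that $H\le j$. Using $y<r-A-2$ and then $r\ge A^2+1$, we have
\[
K-1-H=2A-1+\Big(1-\frac1A\Big)y\le r+A-2-\frac{r-2}A<r.
\]
By \eqref{EqStandard} and \eqref{EqU1}, this gives $\sum_{B\in T}n_B(n_B-2)\le x(K-\lam-r-H)<0$. So $\sum_{B\in T}n_B\le2t$ by Cauchy--Schwarz, and Lemma~\ref{LmMoments}(4) provides a point $P$ with $\eps_P\le j$. Now Lemma~\ref{LmExchange} and \eqref{EqU1} give $xH\le(x-1)j$, so indeed $H\le j$.

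Next, Lemma~\ref{LmParameters}(2) and \eqref{EqU2} yield
\begin{align*}
2rj&\le(K-1)(K-2)-L(1+y)y\\
&=(A-1)(4A-2)+(A-1)y\,(3A+1+y)\\
&\le(A-1)(4A-2)+j(3A+1+y)-3y,
\end{align*}
where the last step uses $(A-1)y\le j-y/A$. Adding the two lower bounds on $r$ shows that $2r-3A-1-y>A^2-2A+2>0$. As $j\ge2$ and $r\ge A^2+1$, we conclude that
\[
4A^2-6A+2\ge j(2r-3A-1-y)+3y\ge4A^2-6A+2+y.
\]
This contradicts $y>0$.

\subsection{\texorpdfstring{The case $K=k$}{The case K=k}}

Now $k=\lam x$. By Lemma~\ref{LmRich}, every block has $n_B\le k-2$. So $n_B(k-n_B)\ge k-2+n_B$ for $B\in T$, and \eqref{EqTZ} gives $\sum_{B\in T}n_B<2t$. By Lemma~\ref{LmMoments}(4), some point $P$ has $\eps_P\le1$. Lemma~\ref{LmExchange} then shows that $n_B\le3$ for all $B$, and that the number $w$ of blocks with $n_B=3$ satisfies $3w\le x-1$.

Put $h=k-\lam-2$. Lemma~\ref{LmParameters}(2) becomes
\begin{equation}\label{EqMu}
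\mu\le\frac{kh}2-\lam w,
\end{equation}
so $h\ge1$. For $i=1,2,3$, let $e_i$ be the sum of $\sigma_B$ over the blocks $B\in U$ with $n_B=i$. Then \eqref{EqCross} reads
\begin{equation}\label{EqE}
ks=2sd-e_1+e_3.
\end{equation}
Since $e_3\le ws$, we have $d\ge(k-w)/2\ge k/3$. By Lemma~\ref{LmSpectral}, \eqref{EqMu} and \eqref{EqE},
\[
0\le\sum_{B\in U}(\sigma_B-h)^2\le\frac h2(2sd-e_1+e_3)-\lam ws-2hsd+h^2u.
\]
As $sd=u\bs$, this rearranges to
\begin{equation}\label{EqCertificate}
u(h-\bs)\ge\frac{e_1-e_3}2+\frac{\lam ws}h.
\end{equation}

\begin{lm}\label{LmSigma}
We have $\bs\le h$.
\end{lm}
\begin{proof}
Suppose that $\bs>h$. By \eqref{EqCertificate}, $2\lam ws<he_3\le hw(k-3)$. So $w\ge1$, $x\ge4$ and $2\lam s<h(k-3)$. Lemma~\ref{LmMoments}(2) gives
\[2d(h-1)\le2\lam(s-1)<h(k-3)-2\lam=(h-1)(k-2)-\lam.\]
Hence $h\ge2$ and $2d<k-2$, so $e_3>2s$ by \eqref{EqE}. Therefore
\[
\frac{2k}3(k-\lam-3)\le2d(h-1)<2\lam s<\lam w(k-3)<\frac k3(k-3),
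\]
that is, $k<2\lam+3$. As $k\ge4\lam$, this forces $\lam=1$ and $k=4$, contradicting $h\ge2$.
\end{proof}

Let $C=\{P\in Z:\eps_P=0\}$. These are the points that we will exchange into $X$.

\begin{lm}\label{LmFree}
We have $w=0$ and
\[|C|>\frac{e_1}2+\sum_{P\in Z}(\eps_P-1)_+.\]
\end{lm}
\begin{proof}
Put $c=\sum_{P\in Z}(1-\eps_P)=|C|-\sum_{P\in Z}(\eps_P-1)_+$. Counting incidences on the blocks of $N(X)$ gives $\sum_{P\in Z}d_P=km-rx-u\bs$. By \eqref{EqM}, $rx=m+\frac12k(x-1)-w$. Since $m-z\ge u+1$, we obtain
\begin{equation}\label{EqC}
c=\sum_{P\in Z}(d_P-k+1)\ge k-1+u(k-1-\bs)-\frac12k(x-1)+w.
\end{equation}
Write $k-1-\bs=(\lam+1)+(h-\bs)$ and apply Lemma~\ref{LmMoments}(2). This gives
\begin{equation}\label{EqC2}
\lam c\ge\lam(k-1)+(\lam+1)(d^2-d)-\frac12k(k-\lam)+\lam u(h-\bs).
\end{equation}

If $w=0$, then $d\ge k/2$, so $(\lam+1)(d^2-d)\ge k^2/2-k$. Now \eqref{EqCertificate} and \eqref{EqC2} give $c>e_1/2$, as required.

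Suppose that $w\ge1$. It suffices to prove that $c>0$. Indeed, then $C\ne\emptyset$, and Lemma~\ref{LmExchange} gives the contradiction $w=0$.

If $\lam\ge2$, then $w\le k/6$ and $d\ge5k/12$. By \eqref{EqC2} and Lemma~\ref{LmSigma},
\[\lam c\ge2(k-1)+\frac{25}{48}k^2-\frac54k-\frac12k(k-2)>0.\]

Let $\lam=1$. From $k-1\le\mu\le k(k-3)/2$ we get $k\ge5$. Hence $k-w\ge4$, and so $2\le d<\bs\le k-3$. Two blocks share at most one point, so $sd(d-1)\le\sum_{Q\in S}d_Q(d_Q-1)\le u(u-1)$. That is, $u\ge1+\bs(d-1)$. Consequently
\[u(k-1-\bs)\ge2+2(d-1)(k-3)\ge2+(k-w-2)(k-3).\]
We substitute this in \eqref{EqC}. The resulting bound is strictly decreasing in $w$, and $w<k/3$, so
\[c\ge k+1+(k-w-2)(k-3)-\binom k2+w>\frac{(k-6)(k-7)}6\ge0.\qedhere\]
\end{proof}

We have not yet used that $X$ minimises $\Phi$. Doing so finishes the argument.

\begin{proof}[End of the proof of Proposition~\ref{PropMain}]
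By Lemma~\ref{LmFree}, every block of $N(X)$ is a \emph{tangent} ($n_B=1$) or a \emph{secant} ($n_B=2$). A point $Q\notin X$ lies on $\eps_Q$ secants and on $\tau_Q=k-2\eps_Q$ tangents. For $R\in X$, let $\eps_Q^R$ and $\tau_Q^R$ count those that do not contain $R$. Then
\begin{equation}\label{EqR}
0\le\eps_Q-\eps_Q^R\le\lam,\qquad \sum_{R\in X}\eps_Q^R=(x-2)\eps_Q,\qquad \sum_{R\in X}\tau_Q^R=(x-1)\tau_Q.
\end{equation}

Take $R\in X$ and $P\in C$, and put $X'=(X\sm\{R\})\cup\{P\}$. No block contains three points of $X\cup\{P\}$. Thus $|N(X')|=|N(X)|$ by \eqref{EqAdd}, and so $\Phi(X')\ge\Phi(X)$. Also $\eps_R(X')=\eps_P(X)=0$. For $Q\notin X\cup\{P\}$ we have $\eps_Q(X')=\eps_Q^R+g_Q$, where $g_Q\le\lam$ is the number of tangents to $X$ that contain $P$ and $Q$ but not $R$. By the convexity of $\varphi$,
\[
\varphi(\eps_Q^R+g_Q)-\varphi(\eps_Q^R)\le\frac{g_Q}\lam(\eps_Q^R-1)_+,\qquad
\varphi(\eps_Q)-\varphi(\eps_Q^R)\ge\frac{\eps_Q-\eps_Q^R}\lam(\eps_Q-\lam-1)_+.
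\]
Therefore
\[
\sum_{Q\notin X}(\eps_Q-\eps_Q^R)(\eps_Q-\lam-1)_+\le\sum_{Q\notin X\cup\{P\}}g_Q(\eps_Q^R-1)_+.
\]
We sum this over all $R\in X$ and $P\in C$. A tangent through $Q$ contains at most $k-2$ points of $C\sm\{Q\}$, so
\begin{equation}\label{EqBalance}
2|C|\sum_{Q\notin X}\eps_Q(\eps_Q-\lam-1)_+\le(k-2)\sum_{Q\notin X}\sum_{R\in X}\tau_Q^R(\eps_Q^R-1)_+.
\end{equation}

We bound the right-hand side first. Counting the blocks that join $Q$ to the points of $X\sm\{R\}$ gives $\tau_Q^R=k-\lam-\eps_Q-\eps_Q^R$. So, for fixed $Q$, the sequences $\tau_Q^R$ and $\eps_Q^R$ are oppositely ordered. If $\eps_Q\ge1$, then $(\eps_Q^R-1)_+\le\eps_Q^R(1-1/\eps_Q)$. Chebyshev's sum inequality and \eqref{EqR} now give
\[
\sum_{R\in X}\tau_Q^R(\eps_Q^R-1)_+\le\frac{(x-1)(x-2)}x\,\tau_Q(\eps_Q-1)_+,
\]
and this is trivial if $\eps_Q=0$. Whenever $\tau_Q(\eps_Q-1)_+\ne0$, we have $\tau_Q\le k-3$ and $\eps_Q-1\le(k-3)/2$. We use the first bound on $Z$ and the second on $S$. Since $\sum_{Q\in S}\tau_Q=e_1$, Lemma~\ref{LmFree} gives
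\[
\sum_{Q\notin X}\tau_Q(\eps_Q-1)_+\le(k-3)\Big(\sum_{Q\in Z}(\eps_Q-1)_++\frac{e_1}2\Big)\le(k-3)|C|.
\]

On the left-hand side of \eqref{EqBalance} we keep only the points of $S$, where $\eps_Q$ has average $k-d$. By Jensen's inequality, and since $|C|>0$ and $2\le x\le k$, we arrive at
\begin{equation}\label{EqFinal}
2s(k-d)(k-d-\lam-1)\le(x-2)\,\frac{(k-1)(k-2)(k-3)}k.
\end{equation}

By \eqref{EqE}, Lemma~\ref{LmMoments}(1) and \eqref{EqMu},
\[\frac k2\le d<\sqrt{\frac{kh}2}\le\frac k4+\frac h2=\frac{3k}4-\frac\lam2-1.\]
In particular $h>k/2$, that is, $k>2\lam+4$. So $x\ge3$ and $k\ge7$. Moreover $k-d-\lam-1>\lam(x-2)/4$, and $\lam s\ge\lam(u+1)\ge d^2-d+2$ by Lemma~\ref{LmMoments}(2). With $f(y)=(y^2-y+2)(k-y)$, inequality \eqref{EqFinal} therefore implies
\[f(d)<\frac{2(k-1)(k-2)(k-3)}k<2(k-2)(k-4)+6.\]
However, $f$ is concave on $[k/2,3k/4]$, and $f(3k/4)-f(k/2)=k(k-4)(k+8)/64>0$. Using $k^2\ge16(k-4)$, we get
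\[f(d)\ge f(k/2)=\frac{k^2(k-2)}8+k\ge2(k-2)(k-4)+k.\]
As $k\ge7$, this is a contradiction.
\end{proof}

\section{Application to particular classes of designs}\label{SecAppl}

When $r$ is large, the edge domination number depends only on the parameters.

\begin{crl}\label{CrlLarge}
Every $(v,k,\lam)$-design satisfies $\gamma_e(D)\le v-\lfloor(k-1)/\lam\rfloor$. Equality holds if $r>\binom{k-1}2$.
\end{crl}
\begin{proof}
The bound follows from Lemmas~\ref{LmReduction} and~\ref{LmSmall}. If it is strict, then there is an admissible set with $k\le K\le k+\lam-1$. As $K-2\le(K-k+1)(k-2)$, Lemma~\ref{LmParameters}(2) gives $2r\le(k-1)(k-2)$.
\end{proof}

This covers all Steiner triple systems and all unitals. It also covers the points and lines of $\mathrm{PG}(n,q)$ for $n\ge3$, which were treated in \cite[Proposition 6.6]{SAM}. The condition on $r$ is sharp: the affine plane of order $5$ has $r=\binom42$, and five points with no three collinear form an admissible set.

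For smaller $r$, Theorem~\ref{ThmMain} reduces the problem to finding a suitable point set.

\begin{crl}\label{CrlArc}
Let $D$ be a $(v,k,\lam)$-design that contains $a$ points with no three in a block. If
\[(r+1)a-\lam\binom a2\le v<(r+1)(a+1)-\lam\binom{a+1}2,\]
then $\gamma_e(D)=v-a$.
\end{crl}
\begin{proof}
By \eqref{EqM}, the given $a$ points form an admissible set, and no set of $a+1$ points does. So $\alpha(D)=a$.
\end{proof}

Let $q$ and $k$ be powers of two with $2\le k\le q/2$. Take an irreducible binary quadratic form $f$ over $\mathbb F_q$ and an additive subgroup $G\le\mathbb F_q$ of order $k$. Denniston \cite{Den} proved that every line of the plane $\mathbb F_q^2$ meets $f^{-1}(G)$ in $0$ or $k$ points. The non-empty intersections form a $(v,k,1)$-design with $r=q+1$ and $v=(k-1)(q+1)+1$, called a \emph{Denniston design}.

\begin{crl}
Every Denniston design satisfies
\[\gamma_e(D)=v-\left\lfloor q+\tfrac52-\sqrt{\big(q+\tfrac52\big)^2-2v}\right\rfloor.\]
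\end{crl}
\begin{proof}
A subgroup of $G$ of order two gives $q+2$ points of $D$ with no three in a block. The function $(q+2)a-\binom a2$ increases on $[0,q+2]$ and exceeds $v$ at $a=q+2$. The floor in the statement is the largest integer in this interval at which the function is at most $v$, so Corollary~\ref{CrlArc} applies.
\end{proof}

\section{Conclusion}\label{SecConclusion}

Theorem~\ref{ThmMain} shows that, in every design, edge domination is equivalent to a problem on incidence-free sets. We end with two questions that it leaves open.

In a symmetric design every admissible set is matchable \cite{HMTW}. For other designs, we have proved this only for extremal sets and for sets with $\lam|X|<k$.

\begin{prob}
Is there a design with an admissible set that is not matchable?
\end{prob}

The second question concerns blocks of different sizes. Consider the near-pencil on $v\ge5$ points, whose blocks are $\{P_1,\dots,P_{v-1}\}$ and the pairs $B_i=\{P_0,P_i\}$. Any two points lie in exactly one block, and any $\lfloor(v-1)/2\rfloor$ of the points $P_1,\dots,P_{v-1}$ form an admissible set. But no edge of the incidence graph touches two of the edges $P_iB_i$, so $\gamma_e\ge v-1>v-\alpha$.

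\begin{prob}
Which finite linear spaces satisfy $\gamma_e=v-\alpha$? Is it enough that all points lie on the same number of lines?
\end{prob}

\end{document}
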